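\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\TwoTwo}{\mathbf{(2+2)}}
\newcommand{\ThreeOne}{\mathbf{(3+1)}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[The Golden Ratio Theorem for Up-growing Semi-orders]
{A Short Proof of the Golden Ratio Theorem for Up-growing Semi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felsner, Kloch, Matecki and Micek proved that
$\lfloor\frac{1+\sqrt5}{2}\,w\rfloor$ chains are necessary and sufficient to
partition up-growing semi-orders of width $w$ on-line. We give a short,
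self-contained proof. The upper bound, originally obtained from an analysis of
alternating paths, is reduced to one count of intervals through a point of the
line. In the lower bound the width is certified by an explicit chain partition.
\end{abstract}

\maketitle

\section{Introduction}

In each round of the \emph{on-line chain partition game}, Spoiler adds a point
to a finite order, and Algorithm puts this point into an existing chain or opens
a new chain for it. No decision can be revised. The \emph{value} of the game for
width $w$ is the least number of chains with which Algorithm can handle all
orders of width at most $w$. Off-line, $w$ chains suffice by Dilworth's Theorem.

Kierstead~\cite{Kier81} showed that the value is finite, and Bosek and
Krawczyk~\cite{BK} bounded it by $w^{O(\log\log w)}$. Exact values are known
for several restricted games. For interval orders the value is $3w-2$, by a
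theorem of Kierstead and Trotter~\cite{KT81}. Many other variants are discussed
in the survey~\cite{survey}.

An order is presented in an \emph{up-growing} way if every point is maximal when
it arrives. This restriction is due to Felsner~\cite{Fel97}, who found the value
$\binom{w+1}{2}$. Baier, Bosek and Micek~\cite{BBM07} showed that it drops to
$2w-1$ for up-growing interval orders. Our subject is the game on up-growing
\emph{semi-orders}, the orders representable by intervals of unit length. It was
solved by Felsner, Kloch, Matecki and Micek~\cite{FKMM}, whose proof is the only
earlier one known to us.

The difficult half of~\cite{FKMM} is the upper bound. There the order is cut
into layers, and Algorithm's chains are compared with an optimal partition along
alternating paths. A classification of the paths and of their points leads to a
system of linear inequalities, which is then summed with Fibonacci weights.

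We keep the strategies of both players from~\cite{FKMM} and replace most of the
analysis. In our upper bound the variables simply count tops of chains. They
satisfy inequalities of the same form as in~\cite{FKMM}, and all of these come
from one short counting argument (Lemma~\ref{lem:count}) that needs neither an
optimal partition nor alternating paths. In the lower bound, a different choice
of parameters lets us read off a partition into $w$ chains from the play, in
place of a case analysis of antichains. A one-line identity accounts for the
golden ratio in both halves. Altogether we obtain a new proof of the following
theorem.

\begin{theorem}[Felsner, Kloch, Matecki, Micek \cite{FKMM}]\label{thm:main}
For every $w\geq1$, the on-line chain partition game on up-growing semi-orders
of width $w$ has value $\lfloor\frac{1+\sqrt5}{2}\,w\rfloor$.
\end{theorem}

\section{Up-growing Semi-orders}

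\subsection{Outline}
Put $\phi=\frac{1+\sqrt5}{2}$. Section~\ref{ssec:basics} fixes the terminology.
In Section~\ref{ssec:lower} we show that Spoiler can force
$\lfloor\phi w\rfloor$ chains, and in Section~\ref{ssec:upper} that Algorithm
needs no more.

Both arguments lead to the substitution $(b,x)\mapsto(b-x,\,2x-b)$. Since
$\phi^2=\phi+1$ and $\phi^3=2\phi+1$, we have
\begin{equation}\label{eq:golden}
\phi(2x-b)-(b-x)=\phi^2(\phi x-b).
\end{equation}
Thus the substitution preserves the sign of $\phi x-b$.

\subsection{Basic Facts}\label{ssec:basics}
An \emph{interval representation} of an order assigns to each point $v$ a real
interval $[\ell(v),r(v)]$ so that $u<v$ if and only if $r(u)<\ell(v)$. Intervals
with a common element represent an antichain. Hence in an order of width at
most $w$, no real number lies in more than $w$ of the intervals.

We use the theorem of Scott and Suppes~\cite{SS58}: a finite order is a
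semi-order if and only if it contains no induced $\TwoTwo$ and no induced
$\ThreeOne$. Here $\mathbf{(m+n)}$ consists of two disjoint chains of sizes $m$
and $n$ with no comparabilities between them. The \emph{down set} of $v$ is
$\{u:u<v\}$. An order whose down sets are nested contains no $\TwoTwo$, because
neither of the two upper points of a $\TwoTwo$ has its down set contained in
that of the other.

In an up-growing presentation, $u<v$ implies that $u$ arrives before $v$. The
\emph{top} of a chain is its largest point. A new point $v$ either opens a chain
or is \emph{put on} a current top $u<v$. In the second case $v$ replaces $u$ as
the top, and we call $u$ the \emph{predecessor} of $v$.

\subsection{The Lower Bound}\label{ssec:lower}
Let $d=\lfloor w/\phi\rfloor$, so that $w+d=\lfloor\phi w\rfloor$.

\begin{proposition}\label{prop:lower}
Spoiler can force $w+d$ chains on an up-growing semi-order of width $w$.
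\end{proposition}

We first choose the parameters. Start with $b_0=w$ and $x_0=d$, and as long as
$x_j>0$ put
\[
b_{j+1}=\min(x_j,\;b_j-x_j),\qquad x_{j+1}=x_j-b_{j+1}.
\]
The inequalities $0\leq\phi x_j\leq b_j$ hold for $j=0$ and are preserved.
Indeed, for $x_j>0$ they give $b_{j+1}\geq1$, and then either $x_{j+1}=0$, or
$(b_{j+1},x_{j+1})=(b_j-x_j,\,2x_j-b_j)$ and \eqref{eq:golden} applies. So the
integers $x_j$ decrease until some $x_k$ equals $0$, and
\begin{equation}\label{eq:sizes}
x_j=b_{j+1}+\dots+b_k,\qquad b_j-x_j\geq b_{j+1}\qquad(0\leq j<k).
\end{equation}

Spoiler builds an order $\PP$ out of \emph{blocks} $B_0,\dots,B_k$ with
$|B_j|=b_j$, and of sequences of further points, the \emph{forcing paths}
of~\cite{FKMM}. No point is ever presented above a path point. Some block points
get \emph{marked} during the game. Spoiler begins with the antichain $B_0$ and
then plays Phases $0,\dots,k-1$.

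\smallskip\noindent\textbf{Phase $j$.}
Spoiler plays $b_{j+1}$ forcing paths, one after another. Each starts with a
point whose down set is $B_0\cup\dots\cup B_j$. After Algorithm has placed a
path point $q$, Spoiler proceeds as follows.
\begin{enumerate}
\item[(i)] If $q$ was put on a point of $B_i$ with $i\geq1$, Spoiler marks that
point. The path continues with a point whose down set consists of
$B_0\cup\dots\cup B_{i-1}$ and the currently marked points of $B_i$.
\item[(ii)] If $q$ was put on a point of $B_0$ or opened a chain, the path ends.
Spoiler marks one more point of $B_0$, choosing the predecessor of $q$ if it
exists and is still unmarked.
\end{enumerate}
To close the phase Spoiler presents $B_{j+1}$. The down set of each of its
points is the set of currently marked points of $B_0$.
\smallskip

Marked points outside $B_0$ are no longer tops, so the index $i$ in~(i) strictly
decreases along a path. Therefore every path ends, and it marks at most one point
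of each block. There are $d\leq w$ paths in total, so step~(ii) is always
possible. All the prescribed down sets are closed downwards, so $\PP$ is an
up-growing order. Proposition~\ref{prop:lower} follows from the next three facts.

\begin{fact}\label{fact:semi}
The order $\PP$ contains no $\TwoTwo$ and no $\ThreeOne$.
\end{fact}
\begin{fact}\label{fact:width}
The order $\PP$ can be partitioned into $w$ chains.
\end{fact}
\begin{fact}\label{fact:forced}
Algorithm's partition of $\PP$ has at least $w+d$ chains.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:semi}]
List $B_0,\dots,B_k$ in this order, starting each block with its marked points in
the order of marking. Every down set is an initial segment of this list, which
excludes $\TwoTwo$. Any three-element chain has the form $a<y<q$, where
$a\in B_0$, $y\in B_i$ for some $i\geq1$, and $q$ is a path point. All of
$B_0\cup\dots\cup B_{i-1}$ is below $q$, and every other point of $\PP$ is above
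$a$. This excludes $\ThreeOne$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:width}]
We link every point outside $B_0$ to a point below it, using no target twice.
The links then form $w$ chains, one for each point of $B_0$.

Link a path point presented in step~(i) to the point marked in that step. Link
the points of $B_{j+1}$ to the $b_{j+1}$ points of $B_0$ marked in Phase~$j$.
Finally, link the starting points of the $b_{j+1}$ paths of Phase~$j$ to points
of $B_j$ that are never marked. There are enough of these by~\eqref{eq:sizes}:
only the $x_j$ paths of Phases $j,\dots,k-1$ can mark points of $B_j$, and each
marks at most one.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:forced}]
The antichain $B_1\cup\dots\cup B_k$ occupies $d$ chains. The last points of the
paths occupy $d$ further chains, since each of them is alone in its chain or
shares it only with a point of $B_0$. The $w-d$ unmarked points of $B_0$ are alone
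in their chains: only path points lie above them, and by~(ii) none was put on
them. This makes $d+d+(w-d)$ chains.
\end{proof}

\subsection{The Upper Bound}\label{ssec:upper}
The following is the algorithm of~\cite{FKMM}.

\smallskip\noindent\textbf{Algorithm \ALG.}
Among the current tops below the new point $v$, choose one with the fewest
points above it so far, and put $v$ on it. Ties are broken arbitrarily. If no
top is below $v$, open a chain.

\begin{proposition}\label{prop:upper}
On an up-growing semi-order of width at most $w$, the number of chains opened
by \ALG\ does not exceed $\phi w$.
\end{proposition}

Stop the game right after \ALG\ opens its last chain, say for the point $p$. Let
$\PP$ be the order at this moment and $T$ the set of tops. Note that a point of
$T$ has been a top ever since it arrived. We must show that $|T|\leq\phi w$.

For the analysis, fix an interval representation of $\PP$. After enlarging the
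intervals slightly we may assume that all endpoints are distinct. The
\emph{gap} of a point $v$ is the open interval
\[
\gap(v)=
\begin{cases}
(r(u),\,\ell(v))&\text{if $v$ has predecessor $u$,}\\
(-\infty,\,\ell(v))&\text{if $v$ opened a chain.}
\end{cases}
\]
The intervals and gaps of a chain with top $t$ cover $(-\infty,r(t)]$.

We need two observations. The first appears within the proofs of~\cite{FKMM},
and the second restates the rule of \ALG.

\begin{fact}\label{fact:short}
There is no chain $t<y<z$ with $t\in T$.
\end{fact}
\begin{proof}
Suppose there is one. As $p$ is maximal, $p\neq t$ and $p$ is below none of
$t,y,z$. As $p$ opened a chain, it is not above $t$. Hence $t,y,z$ and $p$ form
a $\ThreeOne$.
\end{proof}

\begin{fact}\label{fact:rule}
Let $t\in T$, and let $v,z$ be points such that $\ell(z)<r(t)$ and both these
numbers lie in $\gap(v)$. Then $v$ arrived before $z$.
\end{fact}
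\begin{proof}
We have $t<v$, so \ALG\ could have put $v$ on $t$. Hence $v$ has a predecessor
$u$, and $r(u)<\ell(z)<r(t)<\ell(v)$. In particular $z\neq v$. Every point above
$t$ is above $u$, while $z$ is above $u$ but not above $t$. Had $z$ arrived
before $v$, \ALG\ would have preferred $t$ to $u$.
\end{proof}

We now discard tops from left to right until at most $w$ remain. Put $T_0=T$.
If $|T_j|>w$, let $t_j\in T_j$ have the smallest right endpoint, and write
$r_j=r(t_j)$. Since $T_j$ is not an antichain, some point is above $t_j$. Let
$e_j$ be the point of $\PP$ above $t_j$ that arrived first, and put
\[
T_{j+1}=\{t\in T_j: t\not<e_j\}.
\]
This discards at least $t_j$, so the process stops at some $T_k$ with
$|T_k|\leq w$. By construction,
\[
r_0<\ell(e_0)<r_1<\ell(e_1)<\dots<r_{k-1}<\ell(e_{k-1}).
\]
For the rest of the paper let $x_j=|T_j|-w$, for $0\leq j\leq k$.

\begin{lemma}\label{lem:count}
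For $0\leq j<k$ we have $x_0+\dots+x_j+(x_j-x_{j+1})\leq w$.
\end{lemma}
\begin{proof}
We find this many intervals containing $r_j$. Call a point \emph{old} if it
arrived before $e_j$. No old point is above $t_j$, and every point below $e_j$ is
old. Since $e_j$ is above $t_0,\dots,t_j$, these points are old, and so are
$e_0,\dots,e_{j-1}$.

For $i\leq j$, let $z_i$ be the old point with the largest left endpoint smaller
than $r_i$. It exists because $t_i$ is a candidate. Put
\[
V_i=\{v:\ell(z_i)\in\gap(v)\}.
\]
Each of the $w+x_i$ chains with top in $T_i$ covers $\ell(z_i)$ by an interval or
by a gap, and at most $w$ do so by an interval. Thus $|V_i|\geq x_i$. Moreover,
\begin{equation}\label{eq:old}
\text{a point $v\in V_i$ is old if and only if $t_i<v$.}
\end{equation}
Indeed, $\ell(v)>\ell(z_i)$, so if $v$ is old then $\ell(v)>r_i$ by the choice of
$z_i$. Conversely, if $t_i<v$ then $\gap(v)$ contains $\ell(z_i)$ and $r_i$, and
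by Fact~\ref{fact:rule} the point $v$ arrived before the old point $z_i$.

\smallskip\noindent\emph{The sets $V_0,\dots,V_j$ are pairwise disjoint.}
Suppose that $v\in V_i\cap V_h$ with $i<h\leq j$. The point $e_i$ is a candidate
for $z_h$, so
\[
\ell(z_i)<r_i<\ell(e_i)\leq\ell(z_h)<\ell(v).
\]
Hence $t_i<v$. By \eqref{eq:old} for $V_i$ the point $v$ is old, and then
\eqref{eq:old} for $V_h$ gives $t_h<v$. Now $\gap(v)$ contains $\ell(e_i)$ and
$r_h$, so $v$ arrived before $e_i$ by Fact~\ref{fact:rule}. But $e_i$ was the
first point above $t_i$, a contradiction.

\smallskip\noindent\emph{The interval of each $v\in V_i$ contains $r_j$.}
If $t_j<v$, then also $t_i<v$, so by \eqref{eq:old} $v$ is an old point above
$t_j$, which is impossible. If $v<e_j$, then $v$ is old, so \eqref{eq:old} gives
$t_i<v<e_j$, contrary to Fact~\ref{fact:short}. Therefore
$\ell(v)<r_j<\ell(e_j)<r(v)$.

\smallskip
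Finally, consider the $x_j-x_{j+1}$ points of $T_j\setminus T_{j+1}$. They are
below $e_j$, so by the previous paragraph they belong to no $V_i$, and by
Fact~\ref{fact:short} they are not above $t_j$. Their right endpoints are at
least $r_j$, so their intervals contain $r_j$ too. Since at most $w$ intervals
contain $r_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $b_0=w$ and $b_{j+1}=b_j-x_j$. Lemma~\ref{lem:count} says that
$b_{j+1}\geq x_j-x_{j+1}$. Thus, for $0\leq j<k$,
\[
b_{j+1}>0\qquad\text{and}\qquad x_{j+1}\geq 2x_j-b_j,
\]
and \eqref{eq:golden} gives
\[
\phi x_{j+1}-b_{j+1}\geq\phi^2(\phi x_j-b_j).
\]
Since $x_k\leq0<b_k$, the number $\phi x_k-b_k$ is negative, and hence so is
$\phi x_0-b_0$. We conclude that $|T|=w+x_0<w+w/\phi=\phi w$.
\end{proof}

As the number of chains is an integer, Propositions~\ref{prop:lower}
and~\ref{prop:upper} prove Theorem~\ref{thm:main}.

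\end{document}
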